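\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sL}{\mathscr L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\slS}{\slashed S}
\newcommand{\slD}{\slashed D}
\newcommand{\ori}{\mathit{or}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Flow}{Flow}

\title{The flat points and the homology class of the blow-up set of the
Seiberg--Witten equation with two spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Haydys' theorem that the infinitesimal multiplicities
and orientations of a blow-up set $Z$ for the Seiberg--Witten equation with two
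spinors determine a homology class, and that this class is Poincar\'e dual to
the first Chern class of the determinant line bundle. Finitely many points, at
which $Z$ has tangent lines, cut $Z$ into arbitrarily small pieces. The
multiplicities at these points are the coefficients of an explicit cycle.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed three-manifold with an orientation, a Riemannian
metric and a spin structure, and $\slS$ is its spinor bundle. The remaining
background data are an $\mathrm{SU}(2)$-bundle $E$ with a connection $B$ and a
Hermitian line bundle $\sL$, whose square $L=\sL^2$ is the determinant line
bundle. The \emph{Seiberg--Witten equation with two spinors} reads
\begin{equation}\label{Eq_SW}
\|\Psi\|_{L^2}=1,\qquad \slD_{A\otimes B}\Psi=0,\qquad
\tau^2F_A=\Psi\Psi^*-\tfrac12|\Psi|^2 ,
\end{equation}
where $A$ is a unitary connection on $\sL$, $\Psi$ is a section of
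$\Hom(E,\slS\otimes\sL)$, and $\tau\ge0$. Haydys and Walpuski~\cite{HW} showed
that a sequence of solutions with $\tau\to0$ subconverges, modulo gauge and
away from a closed nowhere dense set, to a solution with $\tau=0$. The sets
arising in this way are of the following kind.

\begin{defn}[\cite{H}]\label{Defn_BlowUp}
A \emph{blow-up set} is a closed nowhere dense subset $Z\subset M$ whose
complement carries a solution $(A,\Psi,0)$ of~\eqref{Eq_SW} with two
properties: $\int_{M\setminus Z}|\nabla^A\Psi|^2$ is finite, and $|\Psi|$ is
the restriction of a H\"older continuous function on $M$ with zero set $Z$.
\end{defn}

By the work of Taubes~\cite{T}, the tangent cones of $Z$ are finite unions of
rays. Haydys~\cite{H} observed that $Z$ is the zero locus of a continuous
section of $L$, and he used its winding numbers to give the rays weights
$\theta$ and orientations $\ori$; the construction is recalled in
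Section~\ref{Subsec_Flat}. His main result is the following.

\begin{thm}[Haydys]\label{Thm_Main}
For every blow-up set $Z$, the data $(Z,\theta,\ori)$ determine a class
$[Z,\theta,\ori]\in H_1(M;\Z)$, and
\[
[Z,\theta,\ori]=\PD\bigl(c_1(L)\bigr).
\]
\end{thm}

The difficulty is that the weights are infinitesimal, while no regularity of
$Z$ is assumed. For the closely related $\Z/2$ harmonic $1$-forms, Chen and
He~\cite{CH} have constructed zero loci whose non-smooth points form a Cantor
set.

The proof in~\cite{H}, which is the only one I know of, treats embedded graphs
first. It then collapses $Z$ onto a graph by a succession of local
deformations of $M$, carries the section and the weights through each
deformation, and checks that the outcome does not depend on the collapse. It
also uses limits of rescaled flat connections and Taubes' results on the
countability of the points without a tangent line.

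The purpose of this note is to give a proof that needs none of these steps.
Call a point of $Z$ \emph{flat} if $Z$ is close to a line at all small scales
around it. A flat point has two sides and carries a single weight. Baire's
theorem provides many flat points, and two nearby ones cut a small piece off
$Z$. It follows that finitely many flat points cut $Z$ into small pieces. Now
choose a vertex in each piece, and let each cut point contribute a weighted
edge joining the vertices of its two sides. The resulting cycle represents
$[Z,\theta,\ori]$. The only analytic result quoted is Taubes' theorem on the
existence of tangent cones, which underlies the statement of
Theorem~\ref{Thm_Main} in any case. In particular, Zhang's rectifiability
theorem~\cite{Z} is not used.

The weights at flat points are shown to exist, and they are the only ones that
enter. Theorem~\ref{Thm_Main} therefore holds whatever the weights at the
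other points are. The assertion of~\cite{H} that weights exist at those points
too is neither needed nor reproved here.

Several ideas are borrowed. The weights, the notion of a flow and the
comparison with a transverse perturbation of the section come from~\cite{H}.
The compactness argument in Lemma~\ref{Lem_Cutting} is adapted from the
Menger--Urysohn theory of regular curves~\cite{M}, \cite[\S51]{K}.
Lemma~\ref{Lem_Enough} combines Osgood's argument for points of uniform
convergence~\cite{O} with the principle, familiar from dimension
reduction~\cite{F,T}, that a cone with two vertices splits off a line.

\medskip

Section~\ref{Sect_ZeroLocus} is purely topological and deals with zero loci
that have enough flat points. In Section~\ref{Sect_BlowUp} I show that blow-up
sets are of this type and deduce Theorem~\ref{Thm_Main} in the more precise
form of Theorem~\ref{Thm_Precise}.

\section{Zero loci with enough flat points}\label{Sect_ZeroLocus}

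Fix $r_0>0$ such that geodesic balls of radius at most $r_0$ are convex and
each $\exp_z$ is a $2$-bi-Lipschitz diffeomorphism onto $B_{r_0}(z)$. All
radii below are less than $r_0$. If $d(x,y)<r_0$, then $[x,y]$ denotes the
shortest geodesic from $x$ to $y$, regarded as a singular simplex. When a
point $z$ is fixed, I write $\hat x=\exp_z^{-1}(x)/d(z,x)$ for the direction
of $x$ as seen from $z$.

\subsection{Flat points and their weights}\label{Subsec_Flat}

Let $Z\subset M$ be closed, $z\in Z$, and $\lambda_i\to0$ a sequence of
positive numbers. A finite union of rays $\cZ_*\subset T_zM$, possibly just
the origin, is a \emph{tangent cone} along $(\lambda_i)$ if it contains all
limit points of all sequences $v_i$ with $\exp_z(\lambda_iv_i)\in Z$. These
are the rescaling limits of~\cite{H}. The sequence $(\lambda_i)$ is regarded
as part of the cone.

Suppose that $Z$ is the zero locus of a continuous section $s$ of a complex
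line bundle $L\to M$. Direct a ray of $\cZ_*$ outward, and let
$\gamma\subset T_zM\setminus\cZ_*$ be a small positively oriented meridian of
it. For large $i$ the loop $\exp_z(\lambda_i\gamma)$ misses $Z$, so $s$ has a
winding number along it, computed in any trivialization of $L$ over a ball
around $z$. If this number equals $k$ for all large $i$, the ray gets the
\emph{weight} $\theta=|k|$; it is \emph{oriented} outward if $k>0$ and inward
if $k<0$. The collection of these weights and orientations is denoted by
$(\theta,\ori)$. In~\cite{H} the integer $k$ is the winding number of a limit
of the rescaled sections. This is the same integer, because the convergence is
uniform on $\gamma$.

\begin{defn}
A point $z\in Z$ is \emph{flat} if
\begin{enumerate}[(a)]
\item every sufficiently small sphere centered at $z$ meets $Z$, and
\item every sequence $\lambda_i\to0$ has a subsequence along which some line
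is a tangent cone at $z$.
\end{enumerate}
The set $Z$ has \emph{enough flat points} if every compact connected subset of
$Z$ with more than one point contains uncountably many flat points of $Z$.
\end{defn}

The tangent line at a flat point may rotate as the scale changes. The next
lemma orients it coherently.

\begin{lem}\label{Lem_Sides}
Let $z$ be flat. There is $\rho>0$ such that all spheres of radius less than
$\rho$ about $z$ meet $Z$, and there are unit vectors $u(x)=\pm\hat x$, for
$x\in Z\cap B_\rho(z)\setminus\{z\}$, such that
\begin{equation}\label{Eq_u}
|u(x)-u(y)|\le\tfrac1{100}\qquad\text{whenever}\qquad
\tfrac14\le \frac{d(z,x)}{d(z,y)}\le4 .
\end{equation}
Near $z$ the map $u$ is unique up to an overall sign.
\end{lem}

\begin{proof}
Call $x$ and $y$ \emph{comparable} if the ratio in~\eqref{Eq_u} lies in
$[\frac14,4]$. For small $\rho$, any comparable $x,y\in Z\cap B_\rho(z)$ have
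$\hat x$ within $\frac1{300}$ of $\hat y$ or $-\hat y$. Otherwise there would
be offending pairs $x_i,y_i\to z$, and rescaling by $\lambda_i=d(z,x_i)$ would
produce two linearly independent limit vectors, contrary to~(b).

Using (a), pick $x_k\in Z$ at distance $4^{-k}\rho$ from $z$, for $k\ge1$, and
choose $u_k=\pm\hat x_k$ inductively so that $|u_{k+1}-u_k|\le\frac1{300}$. If
$4^{-k}\rho\le d(z,x)<4^{1-k}\rho$, let $u(x)$ be the one of $\pm\hat x$ that
lies within $\frac1{300}$ of $u_k$. The indices $k$ of comparable points
differ by at most one, which gives~\eqref{Eq_u}.

By~\eqref{Eq_u}, the sign relating two such maps is the same at comparable
points. By~(a), any two points of $Z\setminus\{z\}$ near $z$ are joined by a
chain of comparable points. This proves uniqueness.
\end{proof}

Fix such a radius $\rho(z)$ and such a map $u$ for each flat point $z$. The
two \emph{sides} of $z$ are
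\[
Z_\pm(z)=\bigl\{x\in Z\cap B_{\rho(z)}(z)\setminus\{z\}\ \big|\
u(x)=\pm\hat x\bigr\}.
\]
They are open in $Z$ by~\eqref{Eq_u}. A point $x$ of either side divides the
sphere through $x$ into the hemispheres
\[
H_\pm=\exp_z\bigl\{v\ \big|\ |v|=d(z,x),\ \pm\langle v,u(x)\rangle\ge0\bigr\},
\]
which I orient as parts of the boundary of the ball. Again by~\eqref{Eq_u},
$Z\cap H_\pm\subset Z_\pm(z)$, and the \emph{equator} $\partial H_+$ misses
$Z$.

\begin{lem}\label{Lem_Weight}
Let $z$ be a flat point of $Z=s^{-1}(0)$.
\begin{enumerate}[(i)]
\item The winding number $\Theta(z)$ of $s$ along the equator does not depend
on $x$.
\item Every sequence $\lambda_i\to0$ has a subsequence along which there is a
tangent line at $z$ whose rays have weight $|\Theta(z)|$.
\item $\Theta(z)$ is determined by $Z$ together with the weights and
orientations of any one tangent cone at $z$.
\end{enumerate}
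\end{lem}

\begin{proof}
Let $x$ and $y$ be comparable. Deform the equator of $x$ into that of $y$ by
moving the radius from $d(z,x)$ to $d(z,y)$ and the pole along the short arc
from $u(x)$ to $u(y)$. This avoids $Z$, since all points of $Z$ in the
intervening shell have directions within $\frac1{100}$ of $\pm u(x)$. A chain
of comparable points now gives~(i).

Given $\lambda_i\to0$, pick $x_i\in Z$ at distance $\lambda_i$ from $z$. Pass
to a subsequence such that all $x_i$ lie on one side $Z_\sigma(z)$, where
$\sigma=\pm1$, the vectors $\hat x_i$ converge to some $w$, and a line is a
tangent cone. This line must be $\R w$. Every tangent cone along the original
sequence contains the ray through $w$. A meridian of this ray is homotopic in
$T_zM\setminus\R w$ to the unit circle of $w^\perp$, and for large $i$ the
rescaled homotopy misses $Z$. Since $u(x_i)\to\sigma w$, the winding number
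attached to the ray is $\sigma\Theta(z)$. For the opposite ray it is likewise
$-\sigma\Theta(z)$. This proves~(ii). It also proves~(iii), because $w$ and
$\sigma$ were chosen without reference to $s$.
\end{proof}

Thus, at flat points, $(\theta,\ori)$ amounts to the integer-valued function
$\Theta$. Replacing $u$ by $-u$ exchanges the sides of $z$ and changes the
sign of $\Theta(z)$; the formulas below are unaffected by this.

\subsection{Flows and their cycles}

\begin{defn}\label{Defn_Step}
A map $g$ from $Z$ to a set is a \emph{step function} if there is a finite set
$F$ of flat points such that $g$ is locally constant on $Z\setminus F$, and
each $z\in F$ has a neighborhood in which $g$ is constant on each side of $z$.
\end{defn}

Since $Z$ is compact, a step function takes finitely many values. Any function
of finitely many step functions is again a step function. For a flat point
$z$, let $g_\pm(z)$ be the value of $g$ on $Z_\pm(z)$ near $z$. If one side
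does not accumulate at $z$, use the value on the other side for both. Then
$g_+(z)=g_-(z)$ for $z\notin F$, so the sums below are finite.

\begin{defn}
A \emph{flow} on $Z$ is an integer-valued function $\Theta$ on the set of flat
points such that
\begin{equation}\label{Eq_Flow}
\sum_z\Theta(z)\bigl(g_+(z)-g_-(z)\bigr)=0
\end{equation}
for every step function $g$ with values in an abelian group. The flows form an
abelian group $\Flow(Z)$.
\end{defn}

For the indicator function of a piece of $Z$, condition~\eqref{Eq_Flow} says
that as much flows in as flows out. Call a step function $p\colon Z\to M$
\emph{fine} if $d(x,p(x))<r_0/4$ for all $x\in Z$. For such $p$ put
\begin{equation}\label{Eq_Cycle}
C(p,\Theta)=\sum_z\Theta(z)\bigl([z,p_+(z)]-[z,p_-(z)]\bigr).
\end{equation}
For example, let $Z$ be an embedded graph with short edges, and let $p$ send
each half of an edge to its vertex. Then $C(p,\Theta)$ is homologous to the
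weighted sum of the oriented edges.

\begin{prop}\label{Prop_Main}
Assume that $Z$ has enough flat points.
\begin{enumerate}[(i)]
\item Fine step functions exist, and $\Gamma(\Theta)=[C(p,\Theta)]$ defines a
homomorphism $\Gamma\colon\Flow(Z)\to H_1(M;\Z)$ that is independent of $p$.
\item If $Z$ is the zero locus of a continuous section of $L$, then the
function $\Theta$ of Lemma~\ref{Lem_Weight} is a flow, and
$\Gamma(\Theta)=\PD(c_1(L))$.
\end{enumerate}
\end{prop}

The proof is given after two lemmas, which produce the fine step functions.

\subsection{Cutting at flat points}

Call a subset of $Z$ \emph{admissible} if its indicator function is a step
function. Complements and finite intersections of admissible sets are
admissible.

\begin{lem}\label{Lem_Piece}
Let $z,z'$ be flat points with $0<d:=d(z,z')<\min\{\rho(z),\rho(z')\}$. Label
their sides so that $z'\in Z_+(z)$ and $z\in Z_+(z')$. Then
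\[
P=\bigl(Z_+(z)\cap B_{2d/3}(z)\bigr)\cup\bigl(Z_+(z')\cap B_{2d/3}(z')\bigr)
\]
is open in $Z$ and admissible.
\end{lem}

\begin{proof}
The set $P$ is open in $Z$, and it coincides with $Z_+(z)$ near $z$ and with
$Z_+(z')$ near $z'$. It remains to see that $P$ has no boundary points in $Z$
other than $z$ and $z'$. By symmetry, it suffices to show that every
$x\in Z_+(z)$ with $d(z,x)=2d/3$ lies in $P$.

Let $u$ and $u'$ be the maps of Lemma~\ref{Lem_Sides} at $z$ and $z'$, and
consider the point
\[
m=\exp_z\bigl(\tfrac{2d}3u(z')\bigr)=\exp_{z'}\bigl(\tfrac d3u'(z)\bigr)
\]
of the geodesic $[z,z']$. Since $x=\exp_z(\frac{2d}3u(x))$,
inequality~\eqref{Eq_u} gives $d(x,m)\le d/75$. Hence
\[
\bigl|\exp_{z'}^{-1}(x)-\tfrac d3u'(z)\bigr|\le\tfrac{2d}{75}.
\]
Therefore $d/4<d(z',x)<2d/3$, and $\exp_{z'}^{-1}(x)$ makes an acute angle
with $u'(z)$. By~\eqref{Eq_u}, a point of $Z_-(z')$ at this distance has
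direction within $\frac1{100}$ of $-u'(z)$. Thus $x\in Z_+(z')$, and so
$x\in P$.
\end{proof}

\begin{lem}\label{Lem_Cutting}
If $Z$ has enough flat points, then for every $\varepsilon>0$ there is a step
function $p\colon Z\to Z$ with $d(x,p(x))<\varepsilon$ for all $x\in Z$.
\end{lem}

\begin{proof}
Fix $x\in Z$. Let $Q$ be the intersection of all closed admissible
neighborhoods of $x$ in $Z$, and let $S$ be the component of $x$ in $Q$. I
claim that $S=\{x\}$.

If not, $S$ contains uncountably many flat points. Hence, for some $\rho>0$,
the set $T$ of flat points $z\in S\setminus\{x\}$ with $\rho(z)>\rho$ is
uncountable. Such a set is not discrete, so some $z\in T$ is the limit of a
sequence $z_j\in T\setminus\{z\}$. We may assume that all $z_j$ lie on the
same side of $z$. Apply Lemma~\ref{Lem_Piece} to $z$ and $z'=z_j$, with $j$ so
large that $d<\rho$ and $2d<d(z,x)$. The resulting set $P$ lies in
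$B_{2d}(z)$, so $Z\setminus P$ is a closed admissible neighborhood of $x$ and
therefore contains $Q$. But $z_k\in P\cap Q$ for large $k$. This contradiction
proves the claim.

In a compact metric space, each component is the intersection of the closed
and open sets containing it~\cite[\S47]{K}. Hence $x$ lies in a closed and
open subset $Q_1$ of $Q$ with $Q_1\subset B_\varepsilon(x)$. Let
$W\subset B_\varepsilon(x)$ be an open neighborhood of $Q_1$ in $Z$ whose
closure misses the compact set $Q\setminus Q_1$. Then the boundary
$\partial W$ of $W$ in $Z$ is compact and disjoint from $Q$. Consequently,
some closed admissible neighborhood $N$ of $x$ misses $\partial W$. The
indicator function of $N\cap W$ vanishes near $\partial W$, and near any other
point it is either zero or the indicator function of $N$. So $N\cap W$ is an
admissible neighborhood of $x$ contained in $B_\varepsilon(x)$.

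Cover $Z$ by finitely many such neighborhoods $N_1,\dots,N_m$ of points
$x_1,\dots,x_m$, and put $p(y)=x_j$, where $j$ is the least index with
$y\in N_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{Prop_Main}}]
(i) Fine step functions exist by Lemma~\ref{Lem_Cutting}. The boundary of
$C(p,\Theta)$ is $\sum\Theta(z)(p_+(z)-p_-(z))$. It vanishes
by~\eqref{Eq_Flow}, applied to $p$ as a function with values in $0$-chains.
Let $q$ be another fine step function. The points $z$, $p_\pm(z)$, $q_\pm(z)$
lie in a convex ball, so $[z,p_\pm(z)]-[z,q_\pm(z)]$ differs from
$[q_\pm(z),p_\pm(z)]$ by a boundary. Hence $C(p,\Theta)-C(q,\Theta)$ is
homologous to
\[
\sum_z\Theta(z)\bigl([q_+(z),p_+(z)]-[q_-(z),p_-(z)]\bigr).
\]
This vanishes by~\eqref{Eq_Flow}, applied to the step function
$x\mapsto[q(x),p(x)]$ with values in $1$-chains. Additivity in $\Theta$ is
clear from~\eqref{Eq_Cycle}.

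\smallskip
(ii) Let $Z=s^{-1}(0)$, and let $g$ be a step function, with $F$ as in
Definition~\ref{Defn_Step}. Choose $r<r_0/4$ so small that the closed balls
$B_z$ of radius $r$ about the points $z\in F$ are disjoint, $r<\rho(z)$, and
$g=g_\pm(z)$ on $Z_\pm(z)\cap B_z$. Divide $\partial B_z$ into hemispheres
$H_\pm(z)$ as in Section~\ref{Subsec_Flat}, and let $M'$ be the complement of
the interiors of the balls.

On the compact set $Z\cap M'$ the function $g$ is locally constant. It
therefore extends to a locally constant function $\bar g$ on an open
neighborhood $V$ of $Z\cap M'$ in $M'$. Since
$Z\cap H_\pm(z)\subset Z_\pm(z)$, we can shrink $V$ so that it misses the
equators and
\[
\bar g=g_\pm(z)\qquad\text{on }V\cap H_\pm(z).
\]
If $g=p$ is fine, we also arrange that $d(y,\bar p(y))<r_0/4$ for $y\in V$.

The section $s$ has no zeros on the compact set $M'\setminus V$. Choose a
smooth section $s'$ with $|s'-s|<|s|$ on this set, such that $s'$ and its
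restrictions to the spheres $\partial B_z$ are transverse to the zero section.
Then $\Lambda=(s')^{-1}(0)$ is a closed oriented curve representing
$\PD(c_1(L))$. It is transverse to the spheres, and
$\Lambda'=\Lambda\cap M'$ lies in $V$. The sections $s'$ and $s$ have the same
winding numbers along the equators. So, counting a point positively when
$\Lambda$ leaves $B_z$ there, we obtain the intersection numbers
\begin{equation}\label{Eq_Count}
\Lambda\cdot H_\pm(z)=\pm\Theta(z).
\end{equation}

Suppose that $g$ takes values in an abelian group. As $\bar g$ is constant on
each component of $\Lambda'$, its signed sum over the endpoints of $\Lambda'$
is zero. By~\eqref{Eq_Count}, this is~\eqref{Eq_Flow}. Thus $\Theta$ is a
flow.

Suppose next that $g=p$ is fine, and define a continuous map
$\varphi\colon\Lambda\to M$ as follows. On $\Lambda'$ it equals $\bar p$. It
sends each circle of $\Lambda\cap B_z$ to $z$. It sends an arc of
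$\Lambda\cap B_z$ that runs from $a$ to $b$ to the broken geodesic from
$\bar p(a)$ through $z$ to $\bar p(b)$. This map moves points by less than
$r_0$, so it is homotopic to the inclusion. Hence $[\Lambda]$ is represented
by the sum of the chains $[z,\bar p(b)]-[z,\bar p(a)]$ over all the arcs.
By~\eqref{Eq_Count}, this sum is $C(p,\Theta)$.
\end{proof}

\section{The flat points of the blow-up set for the Seiberg--Witten equation
with two spinors}\label{Sect_BlowUp}

Let $Z$ be a blow-up set and $(A,\Psi,0)$ a solution as in
Definition~\ref{Defn_BlowUp}. The bundles $\Lambda^2E$ and $\Lambda^2\slS$ are
canonically trivial, so
\begin{equation}\label{Eq_s}
s=\det\Psi
\end{equation}
is a section of $L$. The equation $\Psi\Psi^*=\frac12|\Psi|^2$ says that
$\Psi$ is $|\Psi|/\sqrt2$ times a unitary map. Thus $|s|=\frac12|\Psi|^2$, and
$s$ extends to a continuous section over $M$ with zero locus $Z$.

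Let me recall from~\cite[App.~A]{HW} why $|\Psi|$ is the norm of a $\Z/2$
harmonic spinor. Write $\Hom(E,\slS)=\mathcal V\oplus i\mathcal V$, where
$\mathcal V$ consists of the real multiples of unitary maps of determinant
one. The real subbundle $\mathcal V$ is preserved by the connection and by
Clifford multiplication. Locally on $M\setminus Z$ there is a unit section $t$
of $\sL$ with $t^2=s/|s|$, unique up to sign, and $\Psi=\psi\otimes t$ for a
section $\psi$ of $\mathcal V$. If $\nabla^At=ia\otimes t$, the Dirac equation
becomes $\slD_B\psi+i\,a\cdot\psi=0$. The two terms lie in $\mathcal V$ and
$i\mathcal V$, so $\slD_B\psi=0$ and $a=0$. Hence $\pm\psi$ is a harmonic
section of $\mathcal V$ twisted by a real line bundle over $M\setminus Z$,
with $|\psi|=|\Psi|$ and $|\nabla\psi|=|\nabla^A\Psi|$.

The same computation shows that $s/|s|$ is parallel. Haydys works with the
product of $|\Psi|$ and a parallel section of $L$; that section therefore has
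the same winding numbers as $s$ and induces the same $(\theta,\ori)$.

By Definition~\ref{Defn_BlowUp}, the following result applies to $f=|\Psi|$.

\begin{thm}[{Taubes~\cite[\S1a, Prop.~4.1, Lemma~5.4]{T}}]\label{Thm_Taubes}
Let $\psi$ be a nowhere vanishing harmonic section over $M\setminus Z$ of a
Clifford bundle twisted by a real line bundle. Assume that
$\int_{M\setminus Z}|\nabla\psi|^2<\infty$ and that $f=|\psi|$ extends by zero
to a H\"older continuous function on $M$, not identically zero on any
component. Let $z\in Z$ and $\lambda_i\to0$. After passing to a subsequence,
there are $c_i>0$ such that the functions
$v\mapsto c_if(\exp_z(\lambda_iv))$ converge uniformly on compact subsets of
$T_zM$ to a function $f_*$. This function is homogeneous of positive degree,
and its zero set $\cZ_*$ is a finite union of rays, possibly just the origin.
\end{thm}

In particular, $\cZ_*$ is a tangent cone in the sense of
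Section~\ref{Subsec_Flat}.

\begin{lem}\label{Lem_Enough}
A blow-up set has enough flat points.
\end{lem}

\begin{proof}
For $z\in M$ and $v\in T_zM$ with $|v|\le1$ put
\[
f_{z,r}(v)=\frac{f(\exp_z(rv))}{\max_{\overline{B}_r(z)}f},\qquad
\delta(z,r)=\max_{|v|\le1}\bigl|f_{z,r}(v)-f_{z,r/2}(v)\bigr| .
\]
The denominator is positive because $Z$ is nowhere dense, and $\delta$ is
continuous in $z$. For each $z\in Z$ we have $\delta(z,r)\to0$ as $r\to0$.
Indeed, by Theorem~\ref{Thm_Taubes}, any sequence $\lambda_i\to0$ has a
subsequence along which $f_{z,\lambda_i}$ and $f_{z,\lambda_i/2}$ converge
uniformly to the same limit $f_*/\max_{|v|\le1}f_*$.

Let $S\subset Z$ be compact and connected, with more than one point. For each
$n$, the closed sets
\[
S_{n,k}=\bigl\{z\in S\ \big|\ \delta(z,r)\le1/n\text{ for all }r<r_0/k\bigr\},
\qquad k\ge1,
\]
cover $S$. By Baire's theorem, the union $O_n$ of their interiors in $S$ is
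dense in $S$. Since $S$ has no isolated points, the same theorem shows that
$G=\bigcap_nO_n$ is uncountable. By construction, each $z\in G$ satisfies
\begin{equation}\label{Eq_Uniform}
\delta(z_i,r_i)\to0\qquad\text{whenever } z_i\in S,\ z_i\to z,\ r_i\to0 .
\end{equation}

I claim that every $z\in G$ is flat. Since $S$ is connected, it meets all
small spheres about $z$. Given $\lambda_i\to0$, pick $z_i\in S$ at distance
$\lambda_i$ from $z$. Pass to a subsequence as in Theorem~\ref{Thm_Taubes}
along which, in addition, $\hat z_i\to w$. Identifying $T_{z_i}M$ with $T_zM$
by parallel transport, we have
\[
\lambda_i^{-1}\exp_z^{-1}\bigl(\exp_{z_i}(\lambda_iv)\bigr)\to w+v
\]
locally uniformly in $v$. So for each $R>0$ the functions
$f_{z_i,R\lambda_i}$ converge to a positive multiple of $v\mapsto f_*(w+Rv)$.
By~\eqref{Eq_Uniform}, the functions $f_*(w+Rv)$ and $f_*(w+Rv/2)$ are then
positive multiples of each other on the unit ball. As $R$ is arbitrary,
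\[
w+v\in\cZ_*\iff w+v/2\in\cZ_*\qquad\text{for all }v\in T_zM .
\]
If $e\in\cZ_*$ and $t>0$, the choice $v=te-w$ gives $(w+te)/2\in\cZ_*$. Unless
$e\in\R w$, these points lie on infinitely many different rays, which is
impossible. Thus $\cZ_*\subset\R w$. Moreover, $w\in\cZ_*$ because $f(z_i)=0$,
and the choice $v=-2w$ gives $-w\in\cZ_*$. Hence $\cZ_*$ is the line $\R w$,
and $z$ is flat.
\end{proof}

Lemma~\ref{Lem_Weight}, Proposition~\ref{Prop_Main} and
Lemma~\ref{Lem_Enough} together give Theorem~\ref{Thm_Main} in the following
form.

\begin{thm}\label{Thm_Precise}
Let $Z$ be a blow-up set, let $(A,\Psi,0)$ be any solution as in
Definition~\ref{Defn_BlowUp}, and let $(\theta,\ori)$ be induced by the
section~\eqref{Eq_s}. The weights and orientations at the flat points of $Z$
form a flow $\Theta$. The class $[Z,\theta,\ori]:=\Gamma(\Theta)$ depends only
on $(Z,\theta,\ori)$, it is represented by the cycle~\eqref{Eq_Cycle} for
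every fine step function $p$, and
\[
\pushQED{\qed}
[Z,\theta,\ori]=\PD\bigl(c_1(L)\bigr).\qedhere
\popQED
\]
\end{thm}

\section{Concluding remarks}

Formula~\eqref{Eq_Cycle} shows that finitely many weights suffice to compute
$c_1(L)$, and that the points at which they are read off can be chosen from
$Z$ alone.

It also recovers the lower bound of~\cite{H} for the one-dimensional Hausdorff
measure. If all components of $Z$ have diameter less than $r_0/4$, then each
$x\in Z$ has a closed and open neighborhood in $Z$ contained in
$B_{r_0/4}(x)$. So there is a locally constant fine step function, and its
cycle is zero. Therefore, if $c_1(L)\neq0$, some component of $Z$ has diameter
at least $r_0/4$, and $\mathcal H^1(Z)\ge r_0/4$.

The topological part of~\cite{H} is formulated for locally graph-like sets,
which are required to look like a cone along just one sequence of scales at
each point. Proposition~\ref{Prop_Main} has a different hypothesis, and I make
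no claim about locally graph-like sets in general. Blow-up sets look like
cones at all small scales, and it is this property that allows one to cut $Z$
instead of deforming it.

\end{document}
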